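\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\kk}{{\bf k}}
\newcommand{\f}{{\mathfrak f}}
\newcommand{\tk}{{\mathfrak t}}
\newcommand{\Tr}{{\mathfrak T}}
\newcommand{\lbr}{[\![}
\newcommand{\rbr}{]\!]}
\newcommand{\act}{\triangleright}

\begin{document}

\title[Associators, triangular automorphisms and the KV equations]
{Drinfeld associators, triangular automorphisms and the
Kashiwara--Vergne equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alekseev, Enriquez and Torossian attached to each Drinfeld associator
an explicit solution of the Kashiwara--Vergne equations. We give a short
proof of their theorem, including the value of the Duflo series.
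By the pentagon equation, two triangular automorphisms of the free Lie
algebra on three generators differ by an automorphism with zero Jacobian.
Comparing their diagonal entries gives a functional equation, which
determines the Jacobian of the solution. The proof needs no braid groups,
monoidal categories or cohomology computations.
\end{abstract}

\maketitle

\section*{Introduction}

The conjecture of Kashiwara and Vergne \cite{KV} on the
Campbell--Baker--Hausdorff (CBH) series was proved by Alekseev and
Meinrenken \cite{AM}. Alekseev and Torossian \cite{AT} recast its formal
version as the search for an automorphism $\mu$ of the free Lie algebra
on $x,y$ which conjugates each generator, takes $e^xe^y$ to $e^{x+y}$,
and has a Jacobian of the form $\langle r(x+y)-r(x)-r(y)\rangle$.
They deduced the existence of $\mu$ from that of associators \cite{Dr}.
Alekseev, Enriquez and Torossian \cite{AET} then showed that, for any
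associator $\Phi$, one can take
\begin{equation}\label{mu}
\mu_\Phi:\quad x\mapsto U_1xU_1^{-1},\qquad y\mapsto U_2yU_2^{-1},
\end{equation}
where $U_1=\Phi(x,-x-y)$ and $U_2=e^{-(x+y)/2}\Phi(y,-x-y)$.

The difficult part is the Jacobian condition. In \cite{AET} it is
derived from the identity
\begin{equation}\label{twist}
\on{Ad}\Phi(t_{12},t_{23})\circ\mu_\Phi^{12,3}\circ\mu_\Phi^{1,2}
=\mu_\Phi^{1,23}\circ\mu_\Phi^{2,3}
\end{equation}
and from the acyclicity in degree $2$ of a complex of cyclic words
\cite{AT}. The proof of (\ref{twist}) uses parenthesized braids, their
cabling, and a description of centralizers in the infinitesimal braid
Lie algebras. This construction was later expressed in terms of moperads
\cite{DHLRS}. Other passages from associators to the Kashiwara--Vergne
(KV) equations go through the Goldman--Turaev Lie bialgebra
\cite{M,AKKN}, through double shuffle relations \cite{Fu,KM}, or, for
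the linearized equations, through emergent braids \cite{Ku}.

The aim of this paper is to compute the Jacobian directly. Write
$\Phi(a,b)=1+a\Phi_a+b\Phi_b$, and let $f(a,b)$ be the class of
$\log(1+a\Phi_a)$ in the space of cyclic words. The argument has three steps.
\begin{enumerate}
\item The Jacobian is a log-determinant. Up to an inner automorphism,
$\mu_\Phi$ moves only $y$, so its Jacobian comes from a single matrix
entry and equals $f(y,x)$.
\item The pentagon equation relates two automorphisms in three variables
whose matrices are triangular. Reading off their diagonals gives a
functional equation for $f$.
\item A solution of this equation with $f(a,0)=0$ is determined by its
terms of degree at most one in $a$. Comparison with an obvious solution
gives $f$, and with it the series $r$.
\end{enumerate}
Apart from the definition of the Jacobian cocycle, we use only the
standard action of infinitesimal braids on a free Lie algebra.
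Identity (\ref{twist}) and the simplicial maps it involves play no role.
Since (\ref{twist}) is also presented in \cite{AET} as a main result, we
prove it separately at the end. We do not revisit the torsor and analytic
results of that paper.

Several ingredients are borrowed. The consequences of the hexagon
equation in Subsection \ref{sec:hex} are those of
\cite[5.2, 5.4]{AET},\footnote{References to \cite{AET} follow the
numbering of the preprint of March 2009.} where the proof of
$\mu_\Phi(e^xe^y)=e^{x+y}$ is credited to D.~Calaque. The ideas of taking
the Jacobian of a three-variable identity and of reading $r$ from the
terms linear in one variable come from \cite{AT,AET}. The log-determinant
formula rests on the chain rule of Fox \cite{Fo}; see \cite{MS} for its
counterpart for free groups. Step (2) is in the spirit of the formulas
expressing determinants of hypergeometric periods by $\Gamma$-functions
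\cite{Va}, and step (3) adapts the classical integration of a cocycle of
the additive group. Finally, a remark in \cite[7.3]{AET} states that the
Grothendieck--Teichm\"uller analogue of (\ref{twist}) can be checked on
generators; Section \ref{sec:twist} is a check of this kind.

\tableofcontents

\section{Preliminary results}\label{sec:prel}

The base field $\kk$ has characteristic $0$. All Lie algebras, associative
algebras and spaces of cyclic words are completed with respect to the
degree. We write $U\act v:=UvU^{-1}$, and $UV\act v$ means $(UV)\act v$.

\subsection{Tangential automorphisms and the Jacobian}

We first recall the definitions of \cite{AT}, with the conventions of
\cite{AET}. Let $\f_n\subset A_n$ be the free Lie algebra and the free
associative algebra on $x_1,\dots,x_n$. Let
$A_n\to\Tr_n:=A_n/[A_n,A_n]$, $v\mapsto\langle v\rangle$, be the projection
to cyclic words. It kills every Lie series without linear term.
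Define $\epsilon(v)\in\kk$ and $\partial_kv\in A_n$ by
$v=\epsilon(v)+\sum_kx_k\partial_kv$. Then
\begin{equation}\label{leibniz}
\partial_k(vw)=\partial_k(v)w+\epsilon(v)\partial_k(w).
\end{equation}

For $U_k\in\exp(\f_n)$, let $\lbr U_1,\dots,U_n\rbr$ be the automorphism
$x_k\mapsto U_k\act x_k$. These automorphisms form the group
$\on{TAut}_n$. They are the exponentials of the tangential derivations
$u:x_k\mapsto[u_k,x_k]$, where $u_k\in\f_n$ is normalized so that its
coefficient of $x_k$ is zero. The divergence
$j(u):=\sum_k\langle x_k\partial_ku_k\rangle$ satisfies
$j([u,v])=u\cdot j(v)-v\cdot j(u)$. The Jacobian
$J:\on{TAut}_n\to\Tr_n$ is the group cocycle which integrates it:
\begin{equation}\label{defJ}
J(gh)=J(g)+g\cdot J(h),\qquad
\frac{d}{dt}J(e^{tu})=j(u)+u\cdot J(e^{tu}),\qquad J(\on{id})=0.
\end{equation}

\subsection{The Jacobian as a log-determinant}

For a square matrix $N$ over $A_n$ whose constant term is the identity,
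set $\on{ld}N:=\langle\on{tr}\log N\rangle$. As
$\langle\on{tr}(-)\rangle$ kills commutators of matrices, the CBH formula
gives $\on{ld}(NN')=\on{ld}N+\on{ld}N'$. If $N$ is triangular, then
$\on{ld}N=\sum_k\langle\log N_{kk}\rangle$.

\begin{lemma}\label{lem:ld}
If $g=\lbr U_1,\dots,U_n\rbr$ and no $\log U_l$ has a linear term, then
$$
J(g)=\on{ld}\big(\delta_{kl}+\partial_k(U_l)x_l\big)_{1\leq k,l\leq n}.
$$
\end{lemma}

\begin{proof}
For $h\in\on{TAut}_n$, define a matrix $M(h)$ by
$h(x_l)=\sum_kx_kM(h)_{kl}$. Then $M(hh')=M(h)\,h(M(h'))$, so
$D:=\on{ld}\circ M$ satisfies $D(hh')=D(h)+h\cdot D(h')$.
The derivation $u:=\log g$ raises degrees by at least $2$, so the $u_k$
have no linear term. Hence
$$
\frac{d}{dt}\Big|_{t=0}D(e^{tu})=\sum_k\langle\partial_k[u_k,x_k]\rangle
=\sum_k\langle\partial_k(u_k)x_k-u_k\rangle=j(u).
$$
Thus $D(e^{tu})$ solves the initial value problem in (\ref{defJ}), and
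$J(g)=D(g)$. By (\ref{leibniz}),
$M(g)_{kl}=(\delta_{kl}+\partial_k(U_l)x_l)U_l^{-1}$. The diagonal factor
$\on{diag}(U_l^{-1})$ contributes $-\sum_l\langle\log U_l\rangle=0$ to $D(g)$.
\end{proof}

\subsection{The action of $\tk_{n+1}$ on $\f_n$}

The Lie algebra $\tk_{n+1}$ has generators $t_{ik}=t_{ki}$, for
$i\neq k$ in $\{0,\dots,n\}$, and relations
$[t_{ik},t_{il}+t_{kl}]=[t_{ik},t_{lm}]=0$ for distinct indices.
It is standard that the elements $x_i:=t_{0i}$ freely generate a Lie
subalgebra $\f_n$, which is an ideal. For $i,k\geq1$, the derivation
$\on{ad}t_{ik}$ takes $x_i$ to $[x_i,x_k]$ and $x_k$ to $[x_k,x_i]$, and
kills the other generators. In particular it kills $s:=x_1+\dots+x_n$.
Conjugation defines a morphism $\on{Ad}:\exp(\tk_{n+1})\to\on{TAut}_n$,
whose image contains the inner automorphisms.

\begin{lemma}\label{lem:ad}
If $G\in\exp(\tk_{n+1})$, then $J(\on{Ad}G)=0$, and $\on{Ad}G$ fixes
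$\langle\gamma(x_1)\rangle,\dots,\langle\gamma(x_n)\rangle$ and
$\langle\gamma(s)\rangle$ for every $\gamma\in\kk[[u]]$.
\end{lemma}

\begin{proof}
Let $u$ be the adjoint action of a generator of $\tk_{n+1}$. Each $u_k$
is a multiple of a generator other than $x_k$, so $j(u)=0$. Each
$v\in\{x_1,\dots,x_n,s\}$ is taken by $u$ to an element of the form
$[w,v]$, so $u\cdot\langle\gamma(v)\rangle=\langle[w,\gamma(v)]\rangle=0$.
Both properties pass to Lie brackets, and we conclude by exponentiating.
\end{proof}

\section{The main results}\label{sec:main}

\subsection{Associators}

For disjoint sets of indices $I,K,L$, put
$t_{IK}:=\sum_{i\in I,k\in K}t_{ik}$ and
$\Phi^{I,K,L}:=\Phi(t_{IK},t_{KL})$. The set $M_1(\kk)$ of associators
consists of the series $\Phi(a,b)\in\exp(\f_2)$ satisfying the duality,
hexagon and pentagon equations
\begin{gather}
\Phi(b,a)=\Phi(a,b)^{-1},\label{dual}\\
e^{b/2}\Phi(a,b)e^{a/2}\Phi(c,a)e^{c/2}\Phi(b,c)=1
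\qquad\text{for }a+b+c=0,\label{hex}\\
\Phi^{k,l,m}\Phi^{i,kl,m}\Phi^{i,k,l}=\Phi^{i,k,lm}\Phi^{ik,l,m}.\label{pent}
\end{gather}
Equation (\ref{hex}) is the hexagon in $\exp(\tk_3)$, read modulo the
center. Equation (\ref{pent}) takes place in $\exp(\tk_4)$; by symmetry
it holds for every ordering $(i,k,l,m)$ of $\{0,1,2,3\}$.
As $\Phi^{ik,l,m}$ commutes with $t_{ik}$, it implies
\begin{equation}\label{P}
\Phi^{k,l,m}\Phi^{i,kl,m}\Phi^{i,k,l}\act t_{ik}=\Phi^{i,k,lm}\act t_{ik}.
\end{equation}

If $\alpha a+\beta b$ is the linear term of $\log\Phi$, then the degree
one part of (\ref{pent}) reads $\alpha t_{ik}+\beta t_{lm}=0$. So
$\log\Phi$ has no linear term. Hence $\Phi(a,0)=1$, and $\Phi(a,b)$ is
unchanged when we add to $b$ an element commuting with $a$ and $b$.
Put $x_I:=t_{0I}$. Since $x_I+x_K+t_{IK}$ commutes with $x_I$ and
$t_{IK}$, we obtain
\begin{equation}\label{free}
\Phi^{0,I,K}=\Phi(x_I,-x_I-x_K).
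\end{equation}

As in \cite[5.4]{AET}, the numbers $\zeta_\Phi(n)$ and the series
$\Gamma_\Phi$ are determined by
\begin{equation}\label{gamma}
\begin{split}
\log\Phi(a,b)&=-\sum_{k\geq1}\zeta_\Phi(k+1)(\on{ad}a)^k(b)+O(b^2),\\
\log\Gamma_\Phi(u)&=\sum_{n\geq2}\frac{(-1)^n}{n}\zeta_\Phi(n)u^n,
\end{split}
\end{equation}
where $O(b^2)$ stands for terms containing $b$ at least twice.

\subsection{The map $M_1(\kk)\to\on{SolKV}(\kk)$}

We identify the prounipotent free group on $X,Y$ with $\exp(\f_2)$
through $X=e^x$, $Y=e^y$. Then $\on{SolKV}(\kk)$ is the set of
$\mu\in\on{TAut}_2$ such that
$$
\mu(XY)=e^{x+y}\qquad\text{and}\qquad
J(\mu)=\langle r(x+y)-r(x)-r(y)\rangle
$$
for some $r\in u^2\kk[[u]]$, called the Duflo series of $\mu$.

\begin{theorem}[{\cite[Theorem 2.1 and Proposition 2.2]{AET}}]\label{thm:main}
Formula (\ref{mu}) defines a map $M_1(\kk)\to\on{SolKV}(\kk)$,
$\Phi\mapsto\mu_\Phi$. The Duflo series of $\mu_\Phi$ is $-\log\Gamma_\Phi$.
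\end{theorem}

We will deduce this from the following identity, whose proof does not
use the hexagon equation. Recall that $\Phi_a:=\partial_a\Phi$ and
$$
f(a,b):=\langle\log(1+a\Phi_a)\rangle=\langle\log(1+\Phi_aa)\rangle\in\Tr_2.
$$

\begin{proposition}\label{prop:beta}
$f(a,b)=\langle\log\Gamma_\Phi(a)+\log\Gamma_\Phi(b)-\log\Gamma_\Phi(a+b)\rangle$.
\end{proposition}

\begin{remark}
Letting $a$ and $b$ commute, we find that $1+a\Phi_a$ becomes
$\Gamma_\Phi(a)\Gamma_\Phi(b)/\Gamma_\Phi(a+b)$. Up to conventions, this
is the $\Gamma$-function formula of \cite{DT,E}, which is thus a
by-product of the proof.
\end{remark}

\begin{theorem}[{\cite[identity (2)]{AET}}]\label{thm:twist}
For every $\Phi\in M_1(\kk)$, identity (\ref{twist}) holds in $\on{TAut}_3$.
\end{theorem}

\subsection{Organization of the proofs}

Subsection \ref{sec:hex} reduces Theorem \ref{thm:main} to Proposition
\ref{prop:beta}, which is proved in Subsections \ref{sec:tri} and
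\ref{sec:solve}. Section \ref{sec:twist} recalls the notation used in
(\ref{twist}) and proves Theorem \ref{thm:twist}.

\section{The map $M_1(\kk)\to\on{SolKV}(\kk)$}\label{sec:proof}

\subsection{Proof of $\mu_\Phi(XY)=e^{x+y}$ and $J(\mu_\Phi)=f(y,x)$}
\label{sec:hex}

Put $z:=-x-y$, so that $U_1=\Phi(x,z)$ and $U_2=e^{z/2}\Phi(y,z)$.
By (\ref{dual}), the hexagon equations for $(a,b,c)=(y,z,x)$ and
$(x,z,y)$ can be written
$$
U_2=U_1e^{-x/2}\Phi(y,x)e^{-y/2},\qquad
U_1e^{x/2}\Phi(y,x)e^{y/2}=e^{-z}U_2.
$$
Using them in turn, we get
\begin{equation}\label{KV1}
\mu_\Phi(XY)=U_1e^xU_1^{-1}U_2e^yU_2^{-1}
=U_1e^{x/2}\Phi(y,x)e^{y/2}U_2^{-1}=e^{x+y}.
\end{equation}
The first one also shows that
$\mu_\Phi=\on{Ad}(U_1e^{-x/2})\circ\lbr1,\Phi(y,x)\rbr$.
Inner automorphisms have zero Jacobian by Lemma \ref{lem:ad}, and they
act trivially on $\Tr_2$. So Lemma \ref{lem:ld} gives
\begin{equation}\label{Jf}
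J(\mu_\Phi)=J(\lbr1,\Phi(y,x)\rbr)
=\on{ld}\begin{pmatrix}1&*\\0&1+\Phi_a(y,x)y\end{pmatrix}=f(y,x).
\end{equation}

\subsection{Two triangular automorphisms}\label{sec:tri}

Set $G:=\Phi^{1,02,3}\in\exp(\tk_4)$, and define $L,R\in\on{TAut}_3$ by
\begin{align*}
L&:=\lbr\,\Phi(x_1,x_2),\ 1,\ \Phi(x_2,-x_1-x_2)^{-1}\Phi(x_3,x_1+x_2)\,\rbr,\\
R&:=\lbr\,\Phi(x_2,-x_2-x_3)^{-1}\Phi(x_1,x_2+x_3),\ 1,\ \Phi(x_3,x_2)\,\rbr.
\end{align*}
They are exchanged by the transposition of the indices $1$ and $3$.

\begin{lemma}\label{lem:LR}
$\on{Ad}G\circ L=R$.
\end{lemma}

\begin{proof}
Both sides fix $x_2=t_{02}$, since it commutes with $G$. By (\ref{dual}),
$\Phi^{3,02,1}=G^{-1}$. In view of (\ref{free}), relation (\ref{P}) for the
orderings $(1,0,2,3)$ and $(3,0,2,1)$ reads
\begin{align*}
\Phi(x_2,-x_2-x_3)\,G\,\Phi(x_1,x_2)\act x_1&=\Phi(x_1,x_2+x_3)\act x_1,\\
\Phi(x_2,-x_1-x_2)\,G^{-1}\Phi(x_3,x_2)\act x_3&=\Phi(x_3,x_1+x_2)\act x_3.
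\end{align*}
That is, $G\act L(x_1)=R(x_1)$ and $G^{-1}\act R(x_3)=L(x_3)$.
\end{proof}

Consider the matrix which Lemma \ref{lem:ld} attaches to $L$, with rows
and columns in the order $2,1,3$. It equals
$$
\begin{pmatrix}
1&*&*\\
0&1+\Phi_a(x_1,x_2)x_1&*\\
0&0&1+\Phi_a(x_3,x_1+x_2)x_3
\end{pmatrix}.
$$
Indeed, $\Phi(x_1,x_2)$ does not involve $x_3$; nor does the factor
$\Phi(x_2,-x_1-x_2)^{-1}$, which therefore drops out of the last entry by
(\ref{leibniz}). Hence $J(L)=f(x_1,x_2)+f(x_3,x_1+x_2)$, and $J(R)$ is
obtained by exchanging $x_1$ and $x_3$. Lemmas \ref{lem:LR} and
\ref{lem:ad} give $\on{Ad}G\cdot J(L)=J(R)$, that is,
\begin{equation}\label{FE}
\on{Ad}G\cdot\big(f(x_1,x_2)+f(x_3,x_1+x_2)\big)=f(x_3,x_2)+f(x_1,x_2+x_3).
\end{equation}

\subsection{Computation of $f$ (proof of Proposition \ref{prop:beta} and
Theorem \ref{thm:main})}\label{sec:solve}

Put $\gamma:=\log\Gamma_\Phi$ and
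$f_0(a,b):=\langle\gamma(a)+\gamma(b)-\gamma(a+b)\rangle$. Then $f_0$ also
satisfies (\ref{FE}): by Lemma \ref{lem:ad}, both sides are equal to
$\langle\gamma(x_1)+\gamma(x_2)+\gamma(x_3)-\gamma(s)\rangle$.

By (\ref{dual}) and (\ref{gamma}),
$\Phi=1+\sum_{k\geq1}\zeta_\Phi(k+1)(\on{ad}b)^k(a)+O(a^2)$. The only term
of $(\on{ad}b)^k(a)$ beginning with $a$ is $a(-b)^k$. So
$f=-\langle a\gamma'(b)\rangle+O(a^2)$, and $f_0$ has the same expansion.
Thus $h:=f-f_0$ satisfies (\ref{FE}), and
$$
h(a,b)=O(a^2),\qquad h(a,0)=0.
$$

Suppose that $h\neq0$, and let $p$ be its nonzero homogeneous component
of lowest degree. Since $\on{Ad}G-\on{id}$ raises degrees, $p$ satisfies
(\ref{FE}) with $\on{Ad}G$ omitted. Substitute
$(x_1,x_2,x_3)=(a,b,tb)$, where $t$ is a scalar variable. As $p=O(a^2)$,
we get
$$
p(a,(1+t)b)-p(a,b)=p(tb,a+b)-p(tb,b)=O(t^2).
$$
The coefficient of $t$ on the left is obtained from $p$ by multiplying
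each cyclic word by its degree in $b$. Therefore $p$ does not involve
$b$, and $p=p(a,0)=0$, a contradiction.

This proves Proposition \ref{prop:beta}. Together with (\ref{KV1}) and
(\ref{Jf}), it proves Theorem \ref{thm:main}. \qed

\section{The identity $\on{Ad}\Phi(t_{12},t_{23})\circ\mu_\Phi^{12,3}\circ
\mu_\Phi^{1,2}=\mu_\Phi^{1,23}\circ\mu_\Phi^{2,3}$}\label{sec:twist}

Write $\mu:=\mu_\Phi=\lbr U,V\rbr$, with $U:=U_1$ and $V:=U_2e^{y/2}$.
This is the normalized form, in which $x$ does not occur linearly in
$\log U$, nor $y$ in $\log V$. For disjoint $I,K\subset\{1,2,3\}$, the
automorphism $\mu^{I,K}\in\on{TAut}_3$ conjugates the $x_i$, $i\in I$, by
$U(x_I,x_K)$, conjugates the $x_k$, $k\in K$, by $V(x_I,x_K)$, and fixes
any remaining generator.\footnote{In \cite{AET}, the same rule is applied
to the components $u_1,u_2$ of $u=\log\mu$, and the result $u^{I,K}$ is
exponentiated. The two definitions agree, because $U$ and $V$ are the
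values at $t=1$ of the solutions of $W'=e^{tu}(u_k)W$, $W(0)=1$, and the
substitution $(x,y)\mapsto(x_I,x_K)$ intertwines $u$ with $u^{I,K}$.}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
Set $P:=\mu^{12,3}\circ\mu^{1,2}$, $Q:=\mu^{1,23}\circ\mu^{2,3}$ and
$\theta:=\on{Ad}\Phi^{1,2,3}$. Note that $\theta$ fixes $s$, and that
$\theta^{-1}=\on{Ad}\Phi^{3,2,1}$. On series in $x_1,x_2$, the automorphism
$\mu^{12,3}$ is conjugation by $U(x_1+x_2,x_3)$. On series in $x_2,x_3$,
the automorphism $\mu^{1,23}$ is conjugation by $V(x_1,x_2+x_3)$.
With (\ref{free}), this gives
\begin{align*}
P(x_1)&=\Phi^{0,12,3}\Phi^{0,1,2}\act x_1,&
P(x_3)&=e^{-s/2}\Phi^{0,3,12}\act x_3,\\
Q(x_1)&=\Phi^{0,1,23}\act x_1,&
Q(x_3)&=e^{-s/2}\Phi^{0,23,1}\Phi^{0,3,2}\act x_3.
\end{align*}
In the last formula, the factor $e^{(x_2+x_3)/2}$ ending $V(x_1,x_2+x_3)$
has cancelled the first factor of $V(x_2,x_3)$.

Relation (\ref{P}) for the orderings $(0,1,2,3)$ and $(0,3,2,1)$ now gives
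$\theta P(x_1)=Q(x_1)$ and $\theta^{-1}Q(x_3)=P(x_3)$. Applying
(\ref{KV1}) twice, we find
$P(e^{x_1}e^{x_2}e^{x_3})=\mu^{12,3}(e^{x_1+x_2}e^{x_3})=e^s$, and likewise
$Q(e^{x_1}e^{x_2}e^{x_3})=e^s$. So $\theta P$ and $Q$ agree on $e^{x_1}$,
on $e^{x_3}$ and on $e^{x_1}e^{x_2}e^{x_3}$. They then agree on $e^{x_2}$,
and $\theta P=Q$.
\end{proof}

\end{document}
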